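\documentclass{article}

\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\KPP}{\mathrm{KP}^\mathcal{P}}
\newcommand{\Sig}{\Sigma_1^\mathcal{P}}
\newcommand{\Pii}{\Pi_1^\mathcal{P}}
\newcommand{\Del}{\Delta_0^\mathcal{P}}
\newcommand{\Sep}{\Sigma_1^\mathcal{P}\textnormal{-Separation}}
\newcommand{\WC}{\mathrm{GBC}+\textnormal{``$\mathrm{Ord}$ is weakly compact''}}
\newcommand{\rnk}{\mathrm{rank}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\SSy}{\mathrm{SSy}}
\newcommand{\tup}[1]{\langle #1\rangle}

\title{Strong rank-cuts as fixed point sets: a direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

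\begin{document}

\maketitle

\begin{abstract}
Gorbow proved that a proper rank-initial substructure of a countable non-standard model of $\KPP+\Sep+\textnormal{Choice}$ is the fixed point set of a rank-initial self-embedding iff it is a $\Sig$-elementary strong rank-cut, and that the embedding can then be taken topless and contractive. We prove this by a single back-and-forth construction, which carries one more ordinal than Friedman's. No class theory, partition property or ultrapower is used. If strength is formulated for functions with arbitrary domains, Choice is not needed either. For that formulation we also give a short proof of the companion characterization of strong rank-cuts by $\WC$.
\end{abstract}

\section{Introduction}

{\renewcommand{\thefootnote}{}%
\footnotetext{{\bf MSC 2020:} 03C62, 03E30, 03H99}%
\footnotetext{{\bf Keywords:} Non-standard model, Self-embedding, Fixed point, Strong cut, Back-and-forth}}

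Friedman \cite{Fri73} discovered that countable non-standard models of arithmetic and of set theory are isomorphic to proper initial parts of themselves. It is natural to ask which cuts can be the set of fixed points of such a map. The answer involves the strong cuts of Kirby and Paris \cite{KP77}. It was found for automorphisms of recursively saturated models of $\mathrm{PA}$ by Kaye, Kossak and Kotlarski \cite{KKK91}, for self-embeddings of models of $\mathrm{I}\Sigma_1$ by Bahrami and Enayat \cite{BE18}, and for models of set theory by Gorbow \cite{Gor21}.

Our subject is the result in which the two main constructions of Gorbow's paper come together, its Theorem 9.5. Let $\M$ be a countable non-standard model of $\KPP+\Sep+\textnormal{Choice}$, and let $\cS$ be a proper rank-initial substructure. The theorem says that $\cS$ is the fixed point set of a rank-initial self-embedding iff $\cS$ is a $\Sig$-elementary strong rank-cut. Moreover, the embedding can be chosen so that its image is a rank-cut and it lowers the rank of every element outside $\cS$. This is Theorem \ref{main} below.

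Gorbow obtains the embedding in four steps, following the plan of \cite{BE18}. The subsets of $\cS$ coded in $\M$ are shown to form a model of $\WC$. A theorem of Enayat \cite{Ena04} provides a complete, iterable and canonically Ramsey ultrafilter on these classes. The ultrapower of $\cS$ is iterated along $\mathbb{Q}$ in the manner of Gaifman \cite{Gai76}, and its self-embeddings are analysed. Finally $\M$ is placed inside the iterated ultrapower by a back-and-forth construction. We show that a small change to the back-and-forth construction makes the first three steps unnecessary. The new argument occupies Section \ref{construction}, and relies only on basic facts about $\KPP$ and the lemmata proved in Section \ref{cuts}.

The closest earlier direct constructions are in arithmetic: those of \cite{KKK91}, \cite[Theorem 6.1]{BE18} and \cite[Theorem 3.4]{Bah22}. The last of these, which combines the other two, maintains that each definable partial function takes different values on the two sides of a finite map, unless its value is in the intended fixed point set. That invariant uses definable Skolem functions, which we do not have, and it does not control the direction in which points move. For a result on direction see Bovykin \cite{Bov04}, who constructs automorphisms of arithmetically saturated models that move upwards all non-standard points below the non-standard definable ones.

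Gorbow's other characterization of strong rank-cuts, by $\WC$, is treated in Theorem \ref{KP}. There the classical argument of Kirby and Paris suffices. Each of the two characterizations has a hypothesis that must be read as it is used in the proofs of \cite{Gor21}, rather than as it is printed. Remarks \ref{rem1} and \ref{rem2} give counterexamples to the literal readings.

\section{Motivation}

Suppose that $j$ fixes $\cS$ pointwise and maps $\M$ into $V_{\gamma_0}$, and that the ordinals $\gamma_{k+1}=j(\gamma_k)$ descend all the way to $\cS$. Since $j$ preserves order, it then moves every ordinal outside $\cS$ downwards. So it is enough to control one orbit. No novelty is claimed for this observation; compare \cite{Bov04}.

The problem is to keep the orbit free to descend while the rest of $j$ is being defined. Let $a$ code the elements on which $j$ has been defined so far, and let $\gamma$ be the last point of the orbit. We require that $\gamma$ be so close to $\cS$ that every $\Sig$-condition over $\cS\cup\{a\}$ satisfied by an ordinal $\leq\gamma$ is satisfied by an ordinal of $\cS$. This is a $\Sig$-version of the coheirs of Lascar and Poizat \cite{LP79}. It allows $j(\gamma)$ to be chosen as close to $\cS$ as we please. Strength of $\cS$ ensures that any sufficiently low choice meets the requirement again at the next stage.

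\section{Power Kripke-Platek set theory}

A formula is $\Del$ if all its quantifiers have the form $Qx\in y$ or $Qx\subseteq y$. It is $\Sig$ if it is equivalent, in the model at hand, to $\exists w.\delta$ with $\delta\in\Del$. It is $\Pii$ if its negation is $\Sig$. The theory $\KPP$ has the axioms of Extensionality, Pair, Union, Powerset and Infinity, together with Separation and Collection for $\Del$-formulae and Foundation for $\Pii$-formulae.

We use the following standard facts about $\KPP$; see \cite{Fri73} and \cite[\S 6]{Mat01}.
\begin{itemize}
\item It proves $\Sig$-Collection, $\Sig$-Recursion, and Separation for formulae that are both $\Sig$ and $\Pii$.
\item The functions $\rnk$ and $\xi\mapsto V_\xi$ are total and $\Sig$-definable. Satisfaction in set structures is $\Sig$-definable.
\item $\Sig$ is closed under $\wedge$, $\vee$, $\exists$, bounded quantifiers, and substitution of total $\Sig$-definable functions.
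\end{itemize}
By complementation, $\Sep$ implies $\Pii$-Separation.

Throughout, $\M\models\KPP$, and set-theoretic notation is interpreted in $\M$. The letters $\delta,\sigma,\tau,\phi$ denote formulae, and other lowercase Greek letters denote ordinals of $\M$. We abbreviate $V_{\rnk(x)+1}$ by $V(x)$.

\section{Rank-cuts of non-standard models}\label{cuts}

\begin{dfn}
A substructure $\cS$ of $\M$ is {\em rank-initial} if every element of $V(s)$ is in $\cS$ whenever $s\in\cS$. It is a {\em rank-cut} if in addition there are ordinals outside $\cS$, but no least one. A rank-cut is {\em fully strong} if for every ordinal-valued function $f\in\M$ there is $\nu\notin\cS$ such that
\[
f(s)\notin\cS\ \Rightarrow\ f(s)>\nu,\qquad\text{for all } s\in\cS\cap\dom(f).
\]
It is {\em strong} if this holds for those $f$ whose domain is an ordinal outside $\cS$.

An embedding $j:\M\to\M$ is {\em rank-initial} if its image is, and it is then {\em topless} if its image is a rank-cut. It is {\em contractive} on $A$ if $\rnk(j(x))<\rnk(x)$ for all $x\in A$. Its set of fixed points is $\Fix(j)$.
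\end{dfn}

Apart from ``fully strong'', these are the notions of \cite{Gor21}. Note that $\nu$ may always be replaced by a smaller ordinal outside $\cS$.

$\Del$-formulae are absolute between $\M$ and its rank-initial substructures. Hence a rank-initial self-embedding {\em preserves} $\Sig$-formulae: $\sigma(\vec x)$ implies $\sigma(j(\vec x))$. Write $\Sig(\cS)$ for the $\Sig$-formulae with parameters in $\cS$. By the same absoluteness, a rank-cut $\cS$ is $\Sig$-elementary in $\M$ iff every non-empty $\Sig(\cS)$-definable subset of $\M$ meets $\cS$.

Whenever $\cS$ is a rank-cut, we fix an ordinal $\alpha\notin\cS$, so that $\cS\subseteq V_\alpha$. A rank-cut has no greatest ordinal, so it is closed under pairing and contains the standard natural numbers.

\begin{lemma}[Overspill]\label{overspill}
Let $\cS$ be a rank-cut of $\M$.
\begin{enumerate}[{\normalfont (a)}]
\item If $X\in\M$ contains all ordinals of $\cS$, then it contains an ordinal outside $\cS$.
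\item Assume $\Sep$. Let $T\in\M$, and let $\phi(t)$ be $\Sig$ or $\Pii$ with parameters in $\M$. If $\phi(t)$ holds for all $t\in\cS$ with $t\subseteq T$, then it holds for some $t\in\M$ with $T\cap\cS\subseteq t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise $X\cap\alpha$ would be the least ordinal outside $\cS$.

(b) Apply (a) to $\{\zeta<\alpha\mid\phi(T\cap V_\zeta)\}$.
\end{proof}

\begin{lemma}\label{universal}
Let $\cS$ be a rank-cut of $\M$. For each tuple of variables $\vec x$ there is a $\Sig$-formula $W_e(\vec x)$, in the variables $e,\vec x$, such that every $\Sig(\cS)$-formula in $\vec x$ is equivalent to $W_e(\vec x)$ for some $e\in\cS$.
\end{lemma}
\begin{proof}
Let $W_e(\vec x)$ say that $e$ is a pair $\tup{\phi,s}$ and that some $V_\theta$ containing $\vec x,s$ satisfies $\phi(\vec x,s)$. If $\phi$ is a standard formula $\exists w.\delta$ with $\delta\in\Del$, this is equivalent to $\phi(\vec x,s)$ by absoluteness of $\delta$.
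\end{proof}

The next lemma is the only use of Choice in the proof of Theorem \ref{main}.

\begin{lemma}\label{fully}
If $\M\models\Sep+\textnormal{Choice}$, then every $\Sig$-elementary strong rank-cut $\cS$ of $\M$ is fully strong.
\end{lemma}
\begin{proof}
In $\M$, every set has a bijective enumeration by an ordinal, in order of non-decreasing rank. Indeed, use a choice function to pick recursively a new element of least rank, as long as one remains. The elements picked form a set by Separation, so the process stops by Collection.

Let $h:\theta\to V_\alpha$ be such an enumeration, and let $\zeta\in\cS$. By elementarity, $V_{\zeta+1}$ is equinumerous with some $\mu\in\cS$. By Cantor's theorem, the ordinal $h^{-1}[V_\zeta]$ is less than $\mu$. Thus every element of $\cS$ is $h(\xi)$ for some $\xi\in\cS$. Given $f$, apply strength to $f\circ h$, extended by zeros to the domain $\max(\theta,\alpha)$.
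\end{proof}

\section{Contractive self-embeddings}\label{construction}

In this section $\M\models\KPP+\Sep$, and $\cS$ is a fully strong rank-cut of $\M$.

\begin{dfn}
Let $a,b\in\M$. We write $a\to_\beta b$ if, for every $\sigma\in\Sig(\cS)$,
\[
\exists\xi.\,\sigma(\xi,a)\ \Rightarrow\ \exists\xi<\beta.\,\sigma(\xi,b).
\]
We write $\gamma\ll a$ if $\gamma\notin\cS$ and, for every $\sigma\in\Sig(\cS)$,
\[
\exists\eta\leq\gamma.\,\sigma(\eta,a)\ \Rightarrow\ \exists\eta\in\cS.\,\sigma(\eta,a).
\]
\end{dfn}

The first relation is the usual invariant in Friedman's construction. It implies that $\rnk(b)<\beta$, and that $b$ satisfies every $\Sig(\cS)$-formula that $a$ does.

\begin{lemma}\label{gap}
For every $a\in\M$ there is $\nu\ll a$.
\end{lemma}
\begin{proof}
For $e\in V_\alpha$, let $f(e)$ be the least $\eta<\alpha$ such that $W_e(\eta,a)$, or $\alpha$ if there is none. By Separation, $f\in\M$. Take $\nu<\alpha$ for $f$ as in the definition of full strength. If $e\in\cS$ and $\exists\eta\leq\nu.\,W_e(\eta,a)$, then $f(e)\leq\nu$, so $f(e)$ is a witness in $\cS$.
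\end{proof}

\begin{lemma}\label{extension}
Suppose that $a\to_\beta b$ and $\gamma\ll a$. For all $m\in\M$ and $d\in V(b)$ there are $c,n,\gamma'$ such that the tuples
\[
a'=\tup{a,c,m,\gamma},\qquad b'=\tup{b,d,n,\gamma'}
\]
satisfy $a'\to_\beta b'$ and $\gamma'\ll a'$.
\end{lemma}
\begin{proof}
{\em Back.} We first find $c$ such that, for every $\sigma\in\Sig(\cS)$,
\[
\exists\xi.\,\exists\eta\leq\gamma.\,\sigma(\xi,\eta,a,c)\ \Rightarrow\ \exists\xi<\beta.\,\exists\eta\in\cS.\,\sigma(\xi,\eta,b,d).\tag{$\dagger$}
\]
By Lemma \ref{gap}, pick $\mu\ll\tup{b,d,\beta}$. Put
\[
T=\{e\in V_\alpha\mid\neg\exists\xi<\beta.\,\exists\eta\leq\mu.\,W_e(\xi,\eta,b,d)\},
\]
and consider the $\Sig$-formula
\[
\phi(t,\xi,\eta,x)\ \equiv\ \forall y\in V(x).\,\exists e\in t.\,\exists\xi'\leq\xi.\,\exists\eta'\leq\eta.\,W_e(\xi',\eta',x,y).
\]
Let $t\in\cS$ with $t\subseteq T$, and suppose that $\exists\xi.\,\phi(t,\xi,\gamma,a)$. Since $\gamma\ll a$, we have $\exists\xi.\,\phi(t,\xi,\eta,a)$ for some $\eta\in\cS$. Since $a\to_\beta b$, we get $\exists\xi<\beta.\,\phi(t,\xi,\eta,b)$. As $\eta<\mu$, the instance $y=d$ contradicts $t\subseteq T$.

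So by Overspill there is $t\supseteq T\cap\cS$ with $\neg\exists\xi.\,\phi(t,\xi,\gamma,a)$. By Collection, there is then $c\in V(a)$ such that
\[
\forall e\in t.\,\neg\exists\xi.\,\exists\eta\leq\gamma.\,W_e(\xi,\eta,a,c).
\]
To check $(\dagger)$, write $\sigma$ as $W_e$ with $e\in\cS$. The left side of $(\dagger)$ implies $e\notin T$, and this implies the right side because $\mu\ll\tup{b,d,\beta}$.

{\em Forth.} The tuple $a'$ is now determined. Pick $\nu\ll a'$, and put
\[
U=\{e\in V_\alpha\mid\exists\xi.\,W_e(\xi,a')\}.
\]
Let $t\in\cS$ with $t\subseteq U$, and consider the $\Sig(\cS)$-formula
\[
\tau(\xi,\eta,x,y)\ \equiv\ \exists z.\,\forall e\in t.\,\exists\xi'\leq\xi.\,W_e(\xi',\tup{x,y,z,\eta}).
\]
By Collection, $\tau(\xi,\gamma,a,c)$ holds for some $\xi$, with $z=m$. Apply $(\dagger)$ to $\tau$. Since all ordinals of $\cS$ are below $\nu$, we obtain
\[
\exists z.\,\exists\eta<\nu.\,\forall e\in t.\,\exists\xi<\beta.\,W_e(\xi,\tup{b,d,z,\eta}).
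\]
By Overspill, this $\Sig$-statement holds for some $t\supseteq U\cap\cS$. Let $n$ and $\gamma'$ be witnesses for $z$ and $\eta$. Then $a'\to_\beta b'$ by Lemma \ref{universal}. For each $s\in\cS$, the formula ``the last coordinate is not $s$'' passes from $a'$ to $b'$, so $\gamma'\notin\cS$. As $\gamma'<\nu$ and $\nu\ll a'$, it follows that $\gamma'\ll a'$.
\end{proof}

\begin{thm}\label{existence}
If $\M$ is countable and $\cS$ is $\Sig$-elementary in $\M$, then there is a topless rank-initial self-embedding $j$ of $\M$ that is contractive on $\M\setminus\cS$ and satisfies $\Fix(j)=\cS$.
\end{thm}
\begin{proof}
Let $(m_k)_{k\in\mathbb{N}}$ list $\M$, with each element occurring infinitely often. We construct $a_k,b_k,\beta_k,\gamma_k$ such that
\[
a_k\to_{\beta_k}b_k\qquad\text{and}\qquad\gamma_k\ll a_k.
\]
By elementarity we may start with $a_0=b_0=\varnothing$ and $\beta_0=\gamma_0=\alpha$. At stage $k$, let $d_k=m_k$ if $m_k\in V(b_k)$, and let $d_k=\varnothing$ otherwise. Lemma \ref{extension} gives
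\[
a_{k+1}=\tup{a_k,c_k,m_k,\gamma_k},\qquad b_{k+1}=\tup{b_k,d_k,n_k,\gamma_{k+1}}.
\]
If $m_k$ is an ordinal $\leq\beta_k$ and $a_{k+1}\to_\beta b_{k+1}$ holds for some $\beta<m_k$, let $\beta_{k+1}$ be such a $\beta$. Otherwise let $\beta_{k+1}=\beta_k$.

Let $j$ consist of all the pairs $a_k\mapsto b_k$, $c_k\mapsto d_k$, $m_k\mapsto n_k$ and $\gamma_k\mapsto\gamma_{k+1}$. Any finitely many of them occupy matching positions in the nested tuples $a_l$ and $b_l$, for all large $l$. So $j$ preserves $\Sig(\cS)$-formulae. In particular, it is a well-defined embedding with domain $\M$, it fixes $\cS$ pointwise, and it commutes with $\rnk$. For each $m\in\M$ and all large $l$ we have $\rnk(j(m))\leq\rnk(b_l)<\beta_l$. Since the $\beta_l$ are non-increasing,
\[
j(\M)\subseteq V_{\beta_k}\qquad\text{for every }k.\tag{$\ddagger$}
\]
\begin{itemize}
\item {\em $j$ is rank-initial.} If $d\in V(j(m))$, then $d\in V(b_k)$ for all large $k$. For one such $k$ we have $d=m_k$, and then $d=d_k=j(c_k)$.

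\item {\em $j$ is contractive on $\M\setminus\cS$, whence $\Fix(j)=\cS$.} It suffices to show that $j(\xi)<\xi$ for each ordinal $\xi\notin\cS$. Say $\xi=m_l$. The condition ``$\eta$ is the third coordinate of $a_{l+1}$'' has no solution in $\cS$, so $\gamma_{l+1}\ll a_{l+1}$ gives $\gamma_{l+1}<\xi$. Let $k$ be least such that $\gamma_k\leq\xi$. If $k=0$, then $j(\xi)<\beta_0=\gamma_0\leq\xi$. Otherwise $\xi<\gamma_{k-1}$, so $j(\xi)<j(\gamma_{k-1})=\gamma_k\leq\xi$.

\item {\em $j$ is topless.} By $(\ddagger)$ there are ordinals outside $j(\M)$. Suppose that $m_k$ is the least one, so that $m_k\leq\beta_k$. By Separation and Collection there is $\theta$ such that, for all $e\in V_\alpha$,
\[
\exists\xi.\,W_e(\xi,a_{k+1})\ \Rightarrow\ \exists\xi<\theta.\,W_e(\xi,a_{k+1}).
\]
Applying $j$ to the right side, for $e\in\cS$, shows that $a_{k+1}\to_{j(\theta)}b_{k+1}$. By rank-initiality $j(\theta)<m_k$, so the construction chose $\beta_{k+1}<m_k$. But $\beta_{k+1}\notin j(\M)$ by $(\ddagger)$, a contradiction.\qedhere
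\end{itemize}
\end{proof}

\section{Characterizations of strong rank-cuts}

\begin{thm}[Gorbow]\label{main}
Let $\M$ be a countable non-standard model of $\KPP+\Sep+\textnormal{Choice}$. For a proper rank-initial substructure $\cS$ of $\M$, the following are equivalent:
\begin{enumerate}[{\normalfont (a)}]
\item $\cS=\Fix(j)$ for some rank-initial self-embedding $j$ of $\M$.
\item[{\normalfont (a')}] $\cS=\Fix(j)$ for some topless rank-initial self-embedding $j$ of $\M$ that is contractive on $\M\setminus\cS$.
\item $\cS$ is a strong rank-cut and is $\Sig$-elementary in $\M$.
\end{enumerate}
With ``fully strong'' in place of ``strong'', the equivalence holds without Choice.
\end{thm}
\begin{proof}
(b) $\Rightarrow$ (a') is Theorem \ref{existence}, preceded by Lemma \ref{fully} if $\cS$ is only assumed to be strong. (a') $\Rightarrow$ (a) is trivial.

(a) $\Rightarrow$ (b): This is the argument of \cite{BE18} and \cite{Gor21}. If $\lambda$ were the least ordinal outside $\cS$, then by rank-initiality the elements of $j(\lambda)$ would be exactly the $j(\xi)=\xi$ for $\xi<\lambda$. This gives $j(\lambda)=\lambda$, which is impossible. So $\cS$ is a rank-cut.

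Let $\delta(x)$ be a $\Del$-formula with parameters in $\cS$ that has a solution. The least rank $\xi$ of a solution is defined by the $\Sig(\cS)$-formula
\[
(\exists x\in V_{\xi+1}.\,\delta(x))\wedge(\forall x\in V_\xi.\,\neg\delta(x)).
\]
As $j$ preserves this formula, $j(\xi)=\xi$. Thus $\xi\in\cS$, and $\delta$ has a solution in $\cS$. So $\cS$ is $\Sig$-elementary.

Finally, let $f\in\M$ be an ordinal-valued function, let $g=j(f)$, and put
\[
D=\{x\in\dom(f)\cap\dom(g)\mid f(x)\neq g(x)\}.
\]
For $s\in\cS\cap\dom(f)$ we have $g(s)=j(f(s))$, so $s\in D$ iff $f(s)\notin\cS$. Hence the set
\[
\{\zeta<\alpha\mid\forall x\in D\cap V_\zeta.\,f(x)>\zeta\}\tag{$*$}
\]
contains all ordinals of $\cS$. By Overspill it contains some $\nu\notin\cS$, and this $\nu$ witnesses full strength for $f$.
\end{proof}

\begin{rem}\label{rem1}
In \cite[Theorem 9.5]{Gor21}, clause (a) is printed without the word ``rank-initial'', although the proof uses that property. It cannot be dropped, as a variant of an embedding of Hamkins \cite{Ham13} shows. Define recursively $j(\varnothing)=\varnothing$, and $j(y)=\{j(x)\mid x\in y\}\cup\{\{1,y\}\}$ for $y\neq\varnothing$. The set $1=\{\varnothing\}$ is not a value of $j$, and hence not an element of a value. So for $y\neq\varnothing$, the set $\{1,y\}$ is the unique element of $j(y)$ that is not a value. It follows that $j$ is injective and that $j(x)\in j(y)\Leftrightarrow x\in y$. As $j$ raises the rank of every non-empty set, $\Fix(j)=\{\varnothing\}$. This is rank-initial, but it is not a rank-cut.
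\end{rem}

We turn to the second characterization, \cite[Theorem 9.1]{Gor21}. For a rank-cut $\cS$, let $\SSy_\cS(\M)$ be the structure whose sets are the elements of $\cS$ and whose classes are the $r\cap\cS$ for $r\in\M$. We say that $r$ {\em codes} $r\cap\cS$. The theory $\mathrm{GBC}$ is G\"odel-Bernays class theory with Global Choice. The axiom ``$\mathrm{Ord}$ is weakly compact'' says that every class of binary sequences that is closed under restriction, and has members of every ordinal length, has a cofinal branch.

\begin{thm}[Kirby-Paris-style]\label{KP}
Let $\cS$ be a rank-cut of a model $\M\models\KPP+\textnormal{Choice}$, of any cardinality. The following are equivalent:
\begin{enumerate}[{\normalfont (a)}]
\item $\cS$ is fully strong and $\omega^\M\in\cS$.
\item $\SSy_\cS(\M)\models\WC$.
\end{enumerate}
\end{thm}
\begin{proof}
(b) $\Rightarrow$ (a): A witness to Infinity in $\cS$ has non-zero limit rank, so $\omega^\M\in\cS$. Let $f\in\M$ be an ordinal-valued function. By Comprehension, the domain of the class $f\cap\cS$ has a code $r$. Put $D=\dom(f)\setminus r$. For $s\in\cS\cap\dom(f)$ we have $s\in D$ iff $f(s)\notin\cS$. Apply Overspill to $(*)$ as before.

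(a) $\Rightarrow$ (b): Extensionality, Pair, Union and Powerset hold in every rank-cut, and $V_\omega\in\cS$ witnesses Infinity. If $r$ codes a non-empty class, then an element of $r$ of least rank witnesses Foundation for it. A choice function on $V_\alpha\setminus\{\varnothing\}$ codes a global choice function.

Given $r\in\M$ and $x\in V_\alpha$, let $f(x)$ be the least rank of a $y\in V_\alpha$ with $\tup{x,y}\in r$, or $\alpha$ if there is none. Take $\nu<\alpha$ for $f$ by full strength. Then for $x\in\cS$,
\[
\exists y\in\cS.\,\tup{x,y}\in r\ \Leftrightarrow\ f(x)\in\cS\ \Leftrightarrow\ f(x)\leq\nu.
\]
So the coded relations on $\cS$ are closed under projection. They include the atomic relations and are closed under Boolean operations, so Comprehension follows by induction on formulae.

Suppose further that $r$ codes a function $F$, and let $u\in\cS$. Every ordinal below
\[
\zeta=\sup\{f(x)+1\mid x\in u\wedge f(x)\leq\nu\}
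\]
is in $\cS$, so $\zeta\in\cS$. Now $F[u]$ is a coded subclass of $V_\zeta$, and is therefore a set of $\cS$. This proves Replacement.

Lastly, let $r$ code a binary tree of height $\mathrm{Ord}$. For each $\zeta\in\cS$ there is $p\in r$ with $p:\zeta\to2$, all of whose restrictions to ordinals are in $r$. By Overspill there is such a $p$ with $\zeta\notin\cS$. Its restrictions to the ordinals of $\cS$ form a coded cofinal branch.
\end{proof}

\begin{rem}\label{rem2}
In \cite{Gor21} this theorem is stated for strong rank-cuts, but the proof of Lemma 9.2 there applies strength to a function with domain $V_\mu$. The distinction is harmless in Theorem \ref{main}, by Lemma \ref{fully}, but it matters here. Suppose that $\cS$ is a fully strong rank-cut of a countable $\M\models\mathrm{ZFC}$, with $\omega^\M\in\cS$. Add $\kappa$ Cohen reals, for a cardinal $\kappa\notin\cS$, and let $\cS'$ be the rank-cut of $\M[G]$ with the same ordinals as $\cS$. By the countable chain condition, for each $f:\theta\to\mathrm{Ord}$ in $\M[G]$ there is $F:\theta\times\omega\to\mathrm{Ord}$ in $\M$ with $f(\xi)\in\{F(\xi,n)\mid n\in\omega\}$ for all $\xi<\theta$. An ordinal $\nu$ that works for $F$ also works for $f$, so $\cS'$ is strong. But the continuum of $\M[G]$ belongs to $\cS'$ and is equinumerous with no ordinal of $\cS'$. Hence $\cS'\not\models\mathrm{ZFC}$.
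\end{rem}

\end{document}
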